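\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\rL}{\mathrm L}
\newcommand{\rH}{\mathrm H}
\newcommand{\rW}{\mathrm W}
\newcommand{\rB}{\mathrm B}
\newcommand{\rC}{\mathrm C}
\newcommand{\Xg}{\mathrm X_\gamma}
\newcommand{\Lpm}{\mathrm L^p_\mu}
\newcommand{\at}{\mathrm a}
\newcommand{\oc}{\mathrm o}
\newcommand{\pp}{\mathsf p}
\newcommand{\nH}{\nabla_{\mathrm H}}
\newcommand{\DH}{\Delta_{\mathrm H}}
\newcommand{\dH}{\operatorname{div}_{\mathrm H}}
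\newcommand{\dd}{\,\mathrm d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[2]{\smallskip\noindent\emph{Step #1} (#2).}

\title[Global strong well-posedness of the CAO-problem]{Global strong well-posedness of the CAO-problem\\ by heat equation estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider two fluid layers governed by the primitive equations and coupled by the quadratic drag law of Lions, Temam and Wang. By a theorem of Binz, Brandt, Hieber and Z\"ochling, this CAO-system has a unique, global, strong solution for large data in the critical space $\rB^{2/q}_{qp}$. A simpler proof is given here, for all admissible $p,q$, on the periodic and on the infinite layer. The only linear theory needed is that of the heat equation. The a-priori estimate rests on $\rL^m$-inequalities, in which the transport cancels and the drag has a sign, and on a heat equation for the vertical velocity.
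\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The large-scale motion of air and water is commonly described by the primitive equations, in which the hydrostatic law replaces the vertical momentum balance. Lions, Temam and Wang \cite{LTW93,LTW95} coupled two such systems across a flat interface by the drag $|V|V$, where $V$ is the relative velocity, and they constructed weak solutions of the resulting CAO-system.

For one fluid with linear boundary conditions, global strong solutions for large $\rH^1$-data go back to Cao and Titi \cite{CT07}; see also \cite{Kob07,KZ07}. An $\rL^q$-theory is due to Hieber and Kashiwabara \cite{HK16}, and critical Besov data were reached in \cite{GGHHK20}. The coupled problem was treated by Binz, Brandt, Hieber and Z\"ochling \cite{BBHZ25}, whose main theorem is restated below as Theorem~\ref{thm:main}. The study of long-time behaviour in \cite{Bin26} builds on it, and a compressible atmosphere is considered in \cite{Zoe26}.

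The proof in \cite{BBHZ25}, the only one known to us, has four parts: an optimal data theorem for the hydrostatic Stokes problem in vector-valued Triebel--Lizorkin spaces; paraproduct estimates in these spaces; a local theory with a blow-up criterion; and coupled estimates for the barotropic mode, the baroclinic mode and the vertical derivative, in which the drag creates many terms without a sign. The last part is carried out for $p=q=2$ and transferred to other exponents by restarting in $\rH^1$. This transfer needs a force in $\rL^2_t\rL^2_x$ and a solution in $\rH^1$. The hypotheses do not supply these if $q<2$, or if $q>2$ and the layer is infinite.

The purpose of this article is a proof that uses none of the four parts and covers these cases as well. It rests on three observations. First, the pressure is an explicit term of lower order and the drag is subcritical. Hence stability follows from maximal regularity of the heat equation, and existence follows by the method of continuity. Second, freeze the transport field and the drag coefficient $|V|$. Then neither affects the $\rL^m$-inequalities of the resulting linear problem, except through the pressure. Since the pressure is two-dimensional, one energy estimate controls it, and the horizontal velocity $v$ is bounded in $\rL^\infty_t\rL^s_x$ for some $s>3$. Third, vertical integration removes the derivative from the vertical transport term. The vertical velocity therefore solves a heat equation in which $v$ is a subcritical coefficient. As a result, the maximal regularity norm of $v$ is bounded by a sublinear function of itself.

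Several ingredients are borrowed. The treatment of the pressure in Lemma~\ref{lem:Lm} follows Cao, Li and Titi \cite{CLT16} and, for a frozen drift, Li and Titi \cite{LT17}. Smoothing independent of a divergence-free drift is due to Nash \cite{Nas58}. The splitting in Lemma~\ref{lem:energy} is a variant of that of Calder\'on \cite{Cal90}. The bilinear estimate \eqref{eq:bil} is that of \cite{HK16,GGHHK20}. Describing boundary data by an extension to the interior is in the spirit of \cite{SS08}, and the logarithm in Lemma~\ref{lem:w} arises as in \cite{BG80}. The role of the vertical $\rL^1$-norm was brought out in \cite{GGHHK21}. The interpolation used in Lemma~\ref{lem:E} also occurs in \cite{LLTW26}, and equations for the vertical velocity are used in \cite{LLTW26,NU26} to study non-uniqueness.

The article is organized in the following way. Section~\ref{sec:prelim} rewrites the system and lists the standard facts we use, and Section~\ref{sec:main} states the theorem. Section~\ref{sec:lin} treats the linearized problem and stability. The horizontal velocity is estimated in Section~\ref{sec:serrin}. In Section~\ref{sec:global} we estimate the vertical velocity and complete the proof.

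\section{Preliminaries}\label{sec:prelim}

Let $G\in\{\R^2,\T^2\}$, $p_s>0$, $\Omega^\at=G\times(p_s/\mathrm e,p_s)$ and $\Omega^\oc=G\times(-1,0)$, with vertical coordinates $\pp$ and $z$. The subscript $\mathrm H$ refers to the variable $x\in G$. As in \cite{BBHZ25}, the system reads
\begin{equation}\label{eq:CAO}\tag{CAO}
\left\{
\begin{aligned}
\partial_tv^\at+v^\at\cdot\nH v^\at+\omega\,\partial_\pp v^\at+\nH\Phi&=f^\at+\DH v^\at+\partial_\pp(\pp^2\partial_\pp v^\at)&&\text{in }\Omega^\at,\\
\partial_\pp\Phi=-1/\pp,\qquad \dH v^\at+\partial_\pp\omega&=0&&\text{in }\Omega^\at,\\
\partial_tv^\oc+v^\oc\cdot\nH v^\oc+w^\oc\partial_zv^\oc+\nH\pi&=f^\oc+\Delta v^\oc&&\text{in }\Omega^\oc,\\
\partial_z\pi=-1,\qquad \dH v^\oc+\partial_zw^\oc&=0&&\text{in }\Omega^\oc.
\end{aligned}\right.
\end{equation}
The functions $\omega$ and $w^\oc$ vanish on the boundary. With $V=v^\at|_{\pp=p_s}-v^\oc|_{z=0}$, one further requires
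\begin{equation}\label{eq:bc}
\partial_\pp v^\at|_{\pp=p_s}=-p_s^{-1}|V|V,\quad \partial_zv^\oc|_{z=0}=p_s|V|V,\quad \partial_\pp v^\at|_{\pp=p_s/\mathrm e}=0,\quad\partial_zv^\oc|_{z=-1}=0 .
\end{equation}

\subsection{Reformulation}
Put $y=\log(p_s/\pp)$, $\varrho=p_s\mathrm e^{-y}$, $w=-\omega/\pp$ in the atmosphere, and $y=-z$, $\varrho=1$, $w=-w^\oc$ in the ocean. This smooth change of variables preserves all function spaces below. The domain becomes the disjoint union $\Omega$ of two copies of $G\times(0,1)$, which we equip with the measure $\varrho\dd x\dd y$. Both diffusion operators become $A=\DH+\varrho^{-1}\partial_y\varrho\,\partial_y$, and both constraints become $\dH(\varrho v)+\partial_y(\varrho w)=0$.

For $\phi=(\phi^\at,\phi^\oc)$, let $\overline\phi$ be the mean with respect to $\varrho\dd y$ in each layer, and set
\[
\langle\phi\rangle=\int_0^1(\phi^\at\varrho^\at+\phi^\oc\varrho^\oc)\dd y,\qquad[\phi]=(\phi^\at-\phi^\oc)|_{y=0}.
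\]
We call $v$ \emph{solenoidal}, indicated by the subscript $\overline\sigma$, if $\dH\overline v=0$ in both layers. Then $w=w(v)=-\varrho^{-1}\int_0^y\varrho\dH v$. We write $\cB\phi=g$ for the conditions
\[
\varrho^\at\partial_y\phi^\at=p_sg,\quad\varrho^\oc\partial_y\phi^\oc=-p_sg\quad\text{at }y=0,\qquad\partial_y\phi=0\quad\text{at }y=1 .
\]
Thus \eqref{eq:bc} reads $\cB v=|V|V$ with $V=[v]$. If $\cB\phi=g$, then
\begin{equation}\label{eq:green}
\overline{A\phi}=\DH\overline\phi-\kappa g,\qquad-\langle\varrho^{-1}\partial_y(\varrho\,\partial_y\phi)\cdot\psi\rangle=\langle\partial_y\phi\cdot\partial_y\psi\rangle+p_s\,g\cdot[\psi],
\end{equation}
where $\kappa^\at=p_s/\int_0^1\varrho^\at$ and $\kappa^\oc=-p_s$. Let $Q=\nH\DH^{-1}\dH$ be the projection onto gradients on $G$, and put
\[
\cP(F,g)=Q(\dH\overline F+\kappa g).
\]
Averaging the momentum equations shows that $\nH\Phi$ and $\nH\pi$ are the two components of $Q\overline f-\cP(v\otimes v,|V|V)$. We replace $f$ by $f-Q\overline f$ once and for all. The problem is then equivalent to finding a solenoidal $v$ with
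\begin{equation}\label{eq:P}
\partial_tv-Av+v\cdot\nH v+w(v)\partial_yv=f+\cP(v\otimes v,|V|V),\qquad\cB v=|V|V,\qquad v(0)=v_0 .
\end{equation}

\subsection{Function spaces and standard facts}
Call $(p,q)$ \emph{admissible} if $1<q\le p<\infty$ and $\mu:=1/p+1/q\le1$. Fix such a pair and $T<\infty$. Put $\eta=1-1/q$ and $\Xg=\rB^{2/q}_{qp}(\Omega)$, and let $\Lpm$ carry the norm $\|t^{1-\mu}g\|_{\rL^p}$. The solution space is $\E=\rH^{1,p}_\mu(0,T;\rL^q)\cap\Lpm(0,T;\rH^{2,q})$. For $t\le T$ we set
\[
\|\phi\|_{\E_t}=\|\partial_t\phi\|_{\Lpm(0,t;\rL^q)}+\|\phi\|_{\Lpm(0,t;\rH^{2,q})}+\sup_{\tau\le t}\|\phi(\tau)\|_{\Xg},\qquad\|\phi\|_\E=\|\phi\|_{\E_T}.
\]
We write $\|\cdot\|_m$ for the norm of $\rL^m(\Omega)$ or $\rL^m(G)$, according to the domain of the function, and $\|\cdot\|_{m,n}$ for that of $\rL^m(G;\rL^n(0,1))$. H\"older's inequality gives, for every interval $J\subset(0,T)$,
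\begin{equation}\label{eq:morrey}
\textstyle\int_J|g|\le C|J|^{1/q}\|g\|_{\Lpm(0,T)} .
\end{equation}
Besides Sobolev, trace and interpolation inequalities \cite{Tri78} and the usual heat kernel bounds, we use only the following facts.
\begin{enumerate}[(F1),leftmargin=*]
\item \emph{Maximal regularity} \cite{PS04,PS16}. One has $\E\hookrightarrow\rC([0,T];\Xg)$. If $\phi(0)=0$, the last term of $\|\phi\|_{\E_t}$ is bounded by a multiple of the other two. The problem $\partial_t\phi-\Delta\phi=F$, $\phi(0)=\phi_0$ on $G\times\R/2\Z$ has a unique solution with $\|\phi\|_{\E_t}\le C(\|\phi_0\|_{\Xg}+\|F\|_{\Lpm(0,t;\rL^q)})$. The constants are independent of $t\le T$. The same holds for $\partial_t-A$ on $\Omega$ with $\cB\phi=0$, since even reflection preserves $\Xg$ (as $2/q<1+1/q$) and $A-\Delta$ is of first order.
\item \emph{Singular integrals and maximal function} \cite{Ste93}. The operators $Q$ and $\DH^{-1}\dH\dH$ are bounded on $\rL^m(G)$, $1<m<\infty$. As $t^{(1-\mu)p}$ is an $A_p$-weight, $\|\cM\phi\|_{\Lpm(0,t)}\le C\|\phi\|_{\E_t}$, where
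\[
\cM\phi(t)=\sup_{0<\ell\le t}\frac1\ell\int_{t-\ell}^t\bigl(\|\partial_t\phi\|_q+\|\phi\|_{\rH^{2,q}}\bigr).
\]
\item \emph{Singular Gronwall lemma} \cite[Section 7.1]{Hen81}. If $g\ge0$ is integrable, $\nu<1$ and $g(t)\le a+C\int_0^t(t-\tau)^{-\nu}g(\tau)\dd\tau$ on $(0,T)$, then $g\le C'a$.
\end{enumerate}

We have $\Xg\hookrightarrow\rL^m$ for $q\le m<3q$. Sobolev's inequality on horizontal planes and Minkowski's inequality give
\begin{equation}\label{eq:mixed}
\|\phi\|_{m,q}\le C\|\phi\|_{\rH^{\sigma,q}}\qquad\text{for }q\le m<\infty,\ \sigma\ge2/q-2/m .
\end{equation}
In particular,
\begin{equation}\label{eq:N}
\cN(\phi):=\|\phi\|_{2q,q}+\|\nabla\phi\|_{2q,q}\le C\|\phi\|_{\rH^{1+1/q,q}}\le C\|\phi\|_{\Xg}^{1/2}\|\phi\|_{\rH^{2,q}}^{1/2}.
\end{equation}
Since $\|\phi\|_{2q,\infty}+\|w(\phi)\|_{2q,\infty}\le C\cN(\phi)$, we obtain
\begin{equation}\label{eq:bil}
\bigl\||\phi||\nabla\psi|\bigr\|_q+\|w(\phi)\partial_y\psi\|_q+\bigl\||[\phi]||[\psi]|\bigr\|_q\le C\cN(\phi)\cN(\psi).
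\end{equation}
Finally, for $\max\{3,2q\}<s<3q$, the Gagliardo--Nirenberg inequality yields
\begin{align}
\|\phi\|_{\rH^{1,m_0}}&\le C\|\phi\|_s^{1-\theta_0}\|\phi\|_{\rH^{2,q}}^{\theta_0},&&\tfrac1{m_0}=\tfrac1q-\tfrac1s,\quad\theta_0=\tfrac{1/3+2/s-1/q}{2/3+1/s-1/q}\in(\tfrac12,1),\label{eq:GN0}\\
\|\nabla\phi\|_{m_1}&\le C\|\phi\|_s^{1/2}\|\phi\|_{\rH^{2,q}}^{1/2},&&\tfrac2{m_1}=\tfrac1q+\tfrac1s .\label{eq:GN1}
\end{align}
As $s\to3q$ we have $\theta_0\to1/2$. \emph{We fix $s$ in this range such that $\theta_0<q/2$.}

\section{Main result}\label{sec:main}

The first assertion below is \cite[Theorem 3.1]{BBHZ25}.

\begin{thm}[Global strong well-posedness]\label{thm:main}
Let $G\in\{\R^2,\T^2\}$, $T>0$ and $1<q\le p<\infty$ with $\mu=1/p+1/q\le1$. For $i\in\{\at,\oc\}$, let $v_0^i\in\rB^{2/q}_{qp,\overline\sigma}(\Omega^i)$ and $f^i\in\Lpm(0,T;\rL^q(\Omega^i;\R^2))$. Then \eqref{eq:CAO}, \eqref{eq:bc} has a unique strong solution with initial value $(v_0^\at,v_0^\oc)$ and
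\[
v^i\in\rH^{1,p}_\mu(0,T;\rL^q(\Omega^i;\R^2))\cap\Lpm(0,T;\rH^{2,q}(\Omega^i;\R^2))\cap\rC([0,T];\rB^{2/q}_{qp,\overline\sigma}(\Omega^i)).
\]
Moreover, the map from the data to the solution is bounded and Lipschitz continuous on bounded sets.
\end{thm}

\begin{rem}
(i) As usual, $\Phi$ and $\pi$ are unique up to functions of time.

(ii) Two parts of the proof serve only small $q$. Step 2 of Proposition~\ref{prop:serrin} is void for $q\ge2$. For $q>4/3$ one may take $s>4$ and $b=s/2$ in Section~\ref{sec:global}, and Lemma~\ref{lem:E} is then immediate.
\end{rem}

\section{The linearized problem and stability}\label{sec:lin}

We describe boundary data as traces of functions $h$ on $(0,T)\times G\times(0,1)$. Let $g=h|_{y=0}$, extended by zero to $t<0$, and put
\[
\cD h(t)=\|h(t)\|_{\rH^{1,q}}+\int_0^\infty\tau^{-1-\eta/2}\|g(t)-g(t-\tau)\|_q\dd\tau .
\]

\begin{lem}\label{lem:lin}
The problem $\partial_t\phi-A\phi=F$, $\cB\phi=g$, $\phi(0)=\phi_0$ has a unique solution $\phi\in\E$ with
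\[
\|\phi\|_{\E_t}\le C\bigl(\|\phi_0\|_{\Xg}+\|F\|_{\Lpm(0,t;\rL^q)}+\|\cD h\|_{\Lpm(0,t)}\bigr),\qquad t\le T,
\]
provided the right-hand side is finite for $t=T$.
\end{lem}

\begin{proof}
By (F1), it suffices to find one $u$ on $G\times(0,1)$ with $u(0)=0$, $\partial_yu|_{y=0}=g$, $\partial_yu|_{y=1}=0$ and $\|u\|_{\E_t}\le C\|\cD h\|_{\Lpm(0,t)}$. On $G\times\R/2\Z$, let $\cS F(t)=\int_0^t\mathrm e^{(t-\tau)\Delta}F(\tau)\dd\tau$ and $u=-2\cS(g\otimes\delta_0)$.

Let $H$ be the odd extension of $(1-y)h$, and $H'$ its pointwise $y$-derivative. Then $\partial_yH=H'+2g\otimes\delta_0$, so $u=\cS H'-\partial_y\cS H$. Applying (F1) to $H'$, $H$ and $\nH H$ bounds $u$, $\nabla u$ and $\nH\nabla u$.

The operators $K(\tau)g=\mathrm e^{\tau\Delta}(g\otimes\delta_0)$ from $\rL^q(G)$ to $\rL^q$ satisfy $\|K(\tau)\|+\tau\|K'(\tau)\|\le C\tau^{-\eta/2}$, and
\[
-\tfrac12\partial_tu(t)=K(t)g(t)+\int_0^tK'(\tau)\bigl(g(t-\tau)-g(t)\bigr)\dd\tau .
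\]
(To verify this, replace $K(\tau)$ by $K(\tau+\eps)$ and let $\eps\to0$.) Hence $\|\partial_tu(t)\|_q\le C\cD h(t)$. Now $\partial_y^2u=\partial_tu-\DH u+2g\otimes\delta_0$ bounds the remaining derivative on $0<y<1$. Since $u$ is even, it also gives the boundary values.
\end{proof}

The next estimate is sublinear in the highest norms. This expresses that the drag is subcritical.

\begin{lem}\label{lem:prod}
There are $\theta\in(0,1)$ and $\eta'\in(0,\eta)$ with the following property. Let $\phi,\psi\in\E$ be vector-valued on $G\times(0,1)$, and let $N$ be a matrix-valued Lipschitz function with $N(0)=0$. If $K_\phi,K_\psi>0$ bound the norms of $\phi,\psi$ in $\rL^\infty(0,t;\rL^{2q}\cap\rL^s)$, then $h=N(\psi)\phi$ satisfies, for almost every such $t$,
\[
\cD h(t)\le CK_\phi K_\psi\Bigl(t^{-\eta'}+\bigl(\cM\phi(t)/K_\phi+\cM\psi(t)/K_\psi\bigr)^\theta\Bigr).
\]
The function $t^{-\eta'}$ belongs to $\Lpm(0,T)$.
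\end{lem}

\begin{proof}
Rescaling $N$ preserves its Lipschitz constant, so let $K_\phi=K_\psi=1$. Put $a=\|\phi\|_{\rH^{2,q}}+\|\psi\|_{\rH^{2,q}}$ and $\mathfrak m=\cM\phi(t)+\cM\psi(t)$, so that $a(t)\le\mathfrak m$. H\"older's inequality and \eqref{eq:GN0} give $\|h\|_q\le C$ and $\|h\|_{\rH^{1,q}}\le Ca^{\theta_0}$ on $(0,t)$.

For $\tau<t$, write $\delta\phi=\phi(t)-\phi(t-\tau)$, and let $\vartheta=3/(2s)<1/2$. Since $\|\cdot\|_{m_0}\le C\|\cdot\|_q^{1-\vartheta}\|\cdot\|_{\rH^{2,q}}^\vartheta$,
\[
\|\delta h\|_q\le C(\|\delta\phi\|_{m_0}+\|\delta\psi\|_{m_0})\le C(\tau\mathfrak m)^{1-\vartheta}\bigl(a(t)+a(t-\tau)\bigr)^\vartheta .
\]
The trace inequality $\|g\|_q\le C\|h\|_q^\eta\|h\|_{\rH^{1,q}}^{1/q}$, applied to $h(t)$ and to $\delta h$, yields
\[
\|g(t)\|_q\le C\mathfrak m^{\theta_0/q},\qquad\|\delta g\|_q\le C(\tau\mathfrak m)^{\eta(1-\vartheta)}\bigl(a(t)+a(t-\tau)\bigr)^{\eta\vartheta+\theta_0/q}.
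\]
The kernel $\tau^{-1+\eta(1/2-\vartheta)}$ is integrable and decreasing, and $\eta\vartheta+\theta_0/q<1$. So we may estimate $a(t-\tau)$ under the integral by the maximal function. Therefore
\[
\cD h(t)\le C\bigl(\mathfrak m^{\theta_0}+\mathfrak m^{\eta+\theta_0/q}+t^{-\eta/2}\mathfrak m^{\theta_0/q}\bigr).
\]
Here $\theta_0<1$, $\eta+\theta_0/q<1$ and $\theta_0/q<1/2$, so Young's inequality gives the claim. The last assertion holds because $\eta=1-\mu+1/p$.
\end{proof}

Given a solenoidal $v\in\E$, we now freeze the coefficients. Put $k=|[v]|$ and
\[
\cL\phi=\partial_t\phi-A\phi+v\cdot\nH\phi+w(v)\partial_y\phi .
\]
For $\lambda\in\{0,1,\infty\}$, let $k_\lambda=\min\{k,\lambda\}$, and let $v_\lambda$ be the nearest-point projection of $v$ onto the closed ball of radius $\lambda$ in $\R^2$. Consider the linear problem
\begin{equation}\label{eq:L}\tag{$\mathrm L_\lambda$}
\cL\phi=\mathsf f+\cP(v_\lambda\otimes\phi,k_\lambda[\phi]),\qquad\cB\phi=k[\phi],\qquad\phi(0)=\phi_0 .
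\end{equation}
Its solutions need not be solenoidal. Problem $(\mathrm L_0)$ has no pressure, while a solution $v$ of \eqref{eq:P} solves $(\mathrm L_\infty)$ with force $f$. By \emph{data} for \eqref{eq:P} we mean solenoidal $(v_0,f)\in\Xg\times\Lpm(0,T;\rL^q)$.

\begin{prop}\label{prop:stab}
\begin{enumerate}[(i),leftmargin=*]
\item For $\phi_0\in\Xg$ and $\mathsf f\in\Lpm(0,T;\rL^q)$, problem \eqref{eq:L} has a unique solution in $\E$. It depends continuously on $(\phi_0,\mathsf f)$, and $\phi(t)$ depends only on $\phi_0$ and $\mathsf f|_{(0,t)}$.
\item If $v_1,v_2$ solve \eqref{eq:P} and $\|v_i\|_\E\le R$, then $\|v_1-v_2\|_\E$ is at most $C_R$ times the distance of their data.
\item The set of data for which \eqref{eq:P} has a solution in $\E$ is open.
\end{enumerate}
The same holds for the intersections of these spaces over finitely many admissible pairs.
\end{prop}

\begin{proof}
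Let $\cR_\lambda(v)\phi$ be the solution from Lemma~\ref{lem:lin} with zero initial value and
\[
F=\cP(v_\lambda\otimes\phi,k_\lambda[\phi])-v\cdot\nH\phi-w(v)\partial_y\phi,\qquad h=|v^\at-v^\oc|(\phi^\at-\phi^\oc).
\]
Put $\cR(v)=\cR_\infty(v)v$, and let $v_*$ solve $\partial_tv_*-Av_*=f$, $\cB v_*=0$, $v_*(0)=v_0$. Then \eqref{eq:P} reads $v=v_*+\cR(v)$. By \eqref{eq:green}, the means of $v_*$ and $\cR(v)$ solve heat equations on $G$ with divergence-free data. So both fields are solenoidal.

Let $\|v_i\|_\E\le R$. Let $u$ be either $\cR_\lambda(v_1)\phi$, or $\cR(v_1)-\cR(v_2)$ with $\phi=v_1-v_2$. The derivative of $\xi\mapsto|\xi|\xi$ is Lipschitz, so $|\xi_1|\xi_1-|\xi_2|\xi_2=N(\xi_1,\xi_2)(\xi_1-\xi_2)$ with $N$ as in Lemma~\ref{lem:prod}. In both cases, that lemma, \eqref{eq:N}, \eqref{eq:bil} and Young's inequality show that the terms producing $u$ satisfy
\[
\|F(\tau)\|_q+\cD h(\tau)\le\eps\cM\phi(\tau)+C_{\eps,R}\bigl(\tau^{-\eta'}+\cM v_1(\tau)+\cM v_2(\tau)\bigr)\|\phi\|_{\E_\tau}.
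\]
By Lemma~\ref{lem:lin} and (F2), with $\beta(\tau)=C_R(\tau^{-\eta'}+\cM v_1+\cM v_2)$,
\begin{equation}\label{eq:volterra}
\|u\|_{\E_t}\le\tfrac18\|\phi\|_{\E_t}+\bigl\|\beta(\tau)\|\phi\|_{\E_\tau}\bigr\|_{\Lpm(0,t)}.
\end{equation}
For any $\beta\in\Lpm(0,T)$, define $\tn\phi=\sup_t\exp\bigl(-4^pp^{-1}\|\beta\|^p_{\Lpm(0,t)}\bigr)\|\phi\|_{\E_t}$. This norm is equivalent to $\|\phi\|_\E$, with constants depending only on $\|\beta\|_{\Lpm}$. Direct integration shows that
\begin{equation}\label{eq:gronwall}
\|u\|_{\E_t}\le a+\tfrac14\|\phi\|_{\E_t}+\bigl\|\beta(\tau)\|\phi\|_{\E_\tau}\bigr\|_{\Lpm(0,t)}\ \text{ for all }t\quad\Longrightarrow\quad\tn u\le a+\tfrac12\tn\phi .
\end{equation}
Thus $\cR_\lambda(v)$ is a contraction on every interval $(0,t)$, which proves (i). Assertion (ii) follows from \eqref{eq:volterra} and \eqref{eq:gronwall} as well.

For (iii), let $v$ be a solution and let $v_1,v_2$ be solenoidal and close to $v$. In \eqref{eq:volterra} use $\cM v_i\le\cM v+\cM(v_i-v)$. The terms $\cM(v_i-v)$ contribute at most $\frac18\|\phi\|_{\E_t}$, and what remains of $\beta$ depends only on $v$. Hence $\cR$ is a contraction near $v$, and the fixed point persists under small changes of $v_*$. For several pairs $(p,q)$, take the maximum of the norms $\tn\cdot$.
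\end{proof}

\section{A-priori estimates for the horizontal velocity}\label{sec:serrin}

Call data and solutions \emph{regular} if they belong to the spaces of the three pairs $(p,q)$, $(2,2)$ and $(4,4)$. Regular solutions lie in $\rH^1(0,T;\rL^2)\cap\rL^2(0,T;\rH^2)$ and are bounded away from $t=0$. This justifies the integrations by parts below.

Until the proof of Theorem~\ref{thm:main}, $v$ is a regular solution of \eqref{eq:P} with regular data. By Proposition~\ref{prop:stab}(i), all linear problems below then have regular solutions. \emph{Constants depend only on $G,T,p_s$, the exponents, and an upper bound for $\|v_0\|_{\Xg}+\|f\|_{\Lpm(0,T;\rL^q)}$.}

Put $E=\langle|v|^2\rangle$ and $D_m(\phi)=\int_\Omega(|\phi|^m+|\phi|^{m-2}|\nabla\phi|^2)$. The embedding $\rW^{1,1}(G)\hookrightarrow\rL^2(G)$, the trace theorem and the Cauchy--Schwarz inequality give, for $d\ge1$,
\begin{equation}\label{eq:T}
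\bigl\|\langle|\phi|^d\rangle\bigr\|_2+\bigl\||\phi|^d|_{y=0}\bigr\|_1\le C\bigl\||\phi|^d\bigr\|_{\rW^{1,1}}\le CD_m(\phi)^{1/2}\Bigl(\int_\Omega|\phi|^{2d-m}\Bigr)^{1/2}.
\end{equation}
Let
\[
E^\sharp=\langle(|v_\lambda|-1)_+^2\rangle,\qquad k^\sharp=(k_\lambda-1)_+,\qquad\Lambda_\lambda=1+\|E^\sharp\|_2^2+\|k^\sharp\|_2^2 .
\]
Note that $\Lambda_0=\Lambda_1=1$.

\begin{lem}[$\rL^m$-inequality]\label{lem:Lm}
Let $m\ge2$, or let $\lambda=0$ and $m\ge q$. A regular solution of \eqref{eq:L} satisfies
\[
\frac{\mathrm d}{\mathrm dt}\|\phi\|_m^m+cD_m(\phi)\le C\Lambda_\lambda\|\phi\|_m^m+m\int_\Omega\mathsf f\cdot|\phi|^{m-2}\phi .
\]
\end{lem}

\begin{proof}
Test with $|\phi|^{m-2}\phi$; for $m<2$, use $(\eps+|\phi|^2)^{m/2-1}\phi$ and let $\eps\to0$. The transport terms vanish. By \eqref{eq:green}, the drag contributes $p_s\int_Gk[\phi]\cdot[|\phi|^{m-2}\phi]$ to the left-hand side. This term is nonnegative, and for $m\ge2$ it is at least $c\int_Gk|[\phi]|^m$. This settles $\lambda=0$.

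It remains to estimate the pressure for $m\ge2$. Put $\chi=\langle|\phi|^m\rangle$. Then $\|\chi\|_1=\|\phi\|_m^m$, and $\|\chi\|_2\le CD_m(\phi)^{1/2}\|\chi\|_1^{1/2}$ by \eqref{eq:T}. The first part of $\cP$ is $\nH\varpi$ with $\varpi=\DH^{-1}\dH\dH\overline{v_\lambda\otimes\phi}$. Since $|\overline{v_\lambda\otimes\phi}|\le C(1+\sqrt{E^\sharp})\chi^{1/m}$, (F2) gives $\varpi=\varpi_1+\varpi_2$ with
\[
\|\varpi_1\|_m\le C\|\chi\|_1^{1/m},\qquad\|\varpi_2\|_{4m/(m+2)}\le C\|E^\sharp\|_2^{1/2}\|\chi\|_2^{1/m}.
\]
After integration by parts, this part contributes at most
\[
\eps D_m(\phi)+C\int_G|\varpi|^2\chi^{1-2/m}\le\eps D_m(\phi)+C\bigl(\|\chi\|_1+\|E^\sharp\|_2\|\chi\|_2\bigr).
\]
For the second part, let $\Psi=\overline{|\phi|^{m-2}\phi}$, so that $|\Psi|^{m'}\le C\chi$. As $Q$ is symmetric, the contribution is at most
\[
\eps\int_Gk|[\phi]|^m+C\int_G(1+k^\sharp)|Q\Psi|^{m'}\le\eps\int_Gk|[\phi]|^m+C\bigl(\|\chi\|_1+\|k^\sharp\|_2\|\chi\|_2\bigr).
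\]
Young's inequality completes the proof.
\end{proof}

For an interval $J\subset(0,T)$, let $\phi_J$ solve \eqref{eq:L} with $\phi_0=0$ and $\mathsf f=f\mathbf 1_J$. For a fixed $t$ we shall repeatedly use the dyadic intervals
\begin{equation}\label{eq:dyadic}
J_j=(t-2\ell_j,\,t-\ell_j),\qquad\ell_j=2^{-j}t,\quad j\ge1 .
\end{equation}
Put $\sigma(m)=\frac3{2m}-\frac1{2q}$. Then $\sigma(q)=1/q$, and $\sigma(m)>0$ for $m<3q$.

\begin{lem}[Smoothing]\label{lem:nash}
Assume $\int_0^T\Lambda_\lambda\le C$.
\begin{enumerate}[(i),leftmargin=*]
\item Let $n\ge2$, or let $\lambda=0$ and $n\ge q$. If the estimate
\begin{equation}\label{eq:scale}
\sup_J\|\phi_J\|_m\le C|J|^{\sigma(m)}\qquad\text{for all }J
\end{equation}
holds for $m=n$, then it holds for $n\le m<3q$.
\item If $\lambda=0$ or $q\ge2$, then \eqref{eq:scale} holds for $q\le m<3q$, and
\[
\int_J\bigl(\|\langle|\phi_J|^d\rangle\|_2^2+\|[\phi_J]\|_d^{2d}\bigr)\le C|J|^{3-d/q}\qquad\text{for }q\le d<2q .
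\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $m>n$ and $1/\nu=\frac32(\frac1n-\frac1m)$. Suppose $\mathsf f=0$ on $(t_0,t)$. Lemma~\ref{lem:Lm} gives $\|\phi\|_n\le C\|\phi(t_0)\|_n$ there. By the inequalities of Sobolev and H\"older,
\[
D_m(\phi)\ge c\|\phi\|_{3m}^m\ge c\|\phi\|_m^{m+\nu}\|\phi\|_n^{-\nu}.
\]
So $Y=\|\phi\|_m\exp(-C\int_{t_0}\Lambda_\lambda)$ satisfies $Y'\le-cY^{1+\nu}\|\phi(t_0)\|_n^{-\nu}$. Hence $\|\phi(t)\|_m\le C(t-t_0)^{-1/\nu}\|\phi(t_0)\|_n$. For $t\in J$, Proposition~\ref{prop:stab}(i) gives $\phi_J(t)=\sum_j\phi_{J\cap J_j}(t)$, and only terms with $\ell_j\le|J|$ occur. The $j$-th term has $\rL^m$-norm at most $C\ell_j^{-1/\nu+\sigma(n)}=C\ell_j^{\sigma(m)}$. Summation gives the claim.

(ii) Lemma~\ref{lem:Lm} with $m=q$ and \eqref{eq:morrey} give $\sup_J\|\phi_J\|_q\le C|J|^{1/q}$ and $\int_JD_q(\phi_J)\le C|J|$. Now apply (i), and then \eqref{eq:T} with $m=q$, noting that $1+(2d-q)\sigma(2d-q)=3-d/q$.
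\end{proof}

The solution $v$ may have neither finite energy nor finite dissipation uniformly in the data. We therefore subtract a solution of \eqref{eq:L} before testing.

\begin{lem}[Energy estimate]\label{lem:energy}
Let $\lambda=0$ if $q<2$, and $\lambda=1$ if $q\ge2$. Then
\[
\int_0^T\bigl(\|\langle(|v|-\lambda)_+^2\rangle\|_2^2+\|(k-\lambda)_+\|_2^4\bigr)\le C .
\]
In particular, $\int_0^T\Lambda_\infty\le C$.
\end{lem}

\begin{proof}
\step1{The linear part} Let $U$ solve \eqref{eq:L} with data $(v_0,f)$. It is the sum of $\phi_{(0,T)}$ and an unforced solution. Since $\Lambda_\lambda=1$, Lemmas~\ref{lem:Lm} and \ref{lem:nash} give $\sup_t\|U\|_m\le C$ for $q\le m\le s$, and $\int_0^TD_q(U)\le C$.

Put $\zeta=(|U|-\lambda/4)_+$ and $d_0=\min\{4,(s+q)/2\}>2$. For $2\le d\le d_0$ we have $\int_{\{\zeta>0\}}|U|^{2d-q}\le C$. Indeed, $q\le2d-q\le s$ if $q<2$, while $|U|^{2d-q}\le C|U|^s$ on $\{\zeta>0\}$ if $q\ge2$. As in \eqref{eq:T}, it follows that $\|\zeta^d\|_{\rW^{1,1}}^2\le CD_q(U)$. The function $\Gamma=|[U]|\mathbf 1_{\{|[U]|>\lambda\}}$ is at most $4(\zeta^\at+\zeta^\oc)|_{y=0}$. Hence
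\begin{equation}\label{eq:U}
\int_0^T\bigl(\|\langle\zeta^2\rangle\|_2^2+\|\Gamma\|_2^4+\|\Gamma\|_{d_0}^4\bigr)\le C .
\end{equation}

\step2{The remainder} The function $u=v-U$ satisfies $u(0)=0$, $\cB u=k[u]$ and $\cL u=\cP(u\otimes u+F,g)$, where
\[
F=u\otimes U+U\otimes u+(U-v_\lambda)\otimes U,\qquad g=k[u]+(k-k_\lambda)[U].
\]
We have $|U-v_\lambda|\le|u|+(|U|-\lambda)_+$ and $k-k_\lambda\le|[u]|+(|[U]|-\lambda)_+$. Thus $|F|\le C(|u||U|+\zeta^2)$, and $g=g_1+g_2$ with $|g_1|\le C|[u]|^2$ and $|g_2|\le C(|[u]|+\Gamma^2)$.

Test with $u$. The pressure is then paired with $Q\overline u$, and $Q\overline u=-Q\overline U$ because $v$ is solenoidal. We use this identity for the terms $u\otimes u$ and $g_1$. They contribute at most
\[
C\|u\otimes u\|_{\rW^{1,s'}}\|U\|_s\le C\|u\|_{\rH^1}\|u\|_{2s/(s-2)}\le C\|u\|_{\rH^1}^{1+3/s}\|u\|_2^{1-3/s}.
\]
For $F$ we integrate by parts, and for $\Gamma^2$ we use $\rH^1(G)\hookrightarrow\rL^{(d_0/2)'}(G)$. So $F$ and $g_2$ contribute at most
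\[
C\|u\|_{\rH^1}\bigl(\|U\|_s\|u\|_{2s/(s-2)}+\|\langle\zeta^2\rangle\|_2+\|u\|_2+\|\Gamma\|_{d_0}^2\bigr).
\]
Since $s>3$, Young's inequality yields
\[
\frac{\mathrm d}{\mathrm dt}\|u\|_2^2+\|u\|_{\rH^1}^2\le C\bigl(\|u\|_2^2+\|\langle\zeta^2\rangle\|_2^2+\|\Gamma\|_{d_0}^4\bigr).
\]
By \eqref{eq:U}, $u$ is bounded in $\rL^\infty(0,T;\rL^2)\cap\rL^2(0,T;\rH^1)$. Then \eqref{eq:T} with $d=m=2$ bounds $\int_0^T(\|\langle|u|^2\rangle\|_2^2+\|[u]\|_2^4)$. Finally, $(|v|-\lambda)_+\le|u|+\zeta$ and $(k-\lambda)_+\le|[u]|+\Gamma$.
\end{proof}

From now on, $r=\max\{2,q\}$ and $d\in(r,2q)$ is fixed.

\begin{prop}[$\rL^\infty_t\rL^s_x$-estimate]\label{prop:serrin}
We have $\sup_t\|v\|_m\le C$ for $r\le m\le s$. On every interval $J$, the drag splits as $|V|V=g_d+g_s$ with
\begin{equation}\label{eq:drag}
\int_J\|g_n\|_{n/2}\le C|J|^{1+2/n-3/s},\qquad n\in\{d,s\}.
\end{equation}
\end{prop}

\begin{proof}
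Take $\lambda=\infty$, which Lemma~\ref{lem:energy} allows in Lemma~\ref{lem:nash}. We claim that \eqref{eq:scale} holds for $r\le m<3q$ and that
\begin{equation}\label{eq:trace}
\int_J\|[\phi_J]\|_d^2\le C|J|^{1+2/d-1/q}.
\end{equation}

\step1{$q\ge2$} Both claims follow from Lemma~\ref{lem:nash}(ii) and H\"older's inequality in time.

\step2{$q<2$} Let $U$ solve $(\mathrm L_0)$ with zero initial value and force $f\mathbf 1_J$. By Lemma~\ref{lem:nash}(ii), $U$ satisfies both claims, and
\[
\|\langle|U|^2\rangle\|_{\rL^2(J;\rL^2)}^{1/2}\le C|J|^{\sigma(2)},\qquad\|[U]\|_{\rL^{2d}(J;\rL^d)}\le C|J|^{\sigma(d)}.
\]
The difference $u=\phi_J-U$ vanishes before $J$ and solves $(\mathrm L_\infty)$ with force $\cP(v\otimes U,k[U])$. Let $Y=\sup_J\|u\|_2+\|u\|_{\rL^2(J;\rH^1)}$. We apply Lemma~\ref{lem:Lm} with $m=2$ and use $\|Q\overline u\|_{2d/(d-2)}\le C\|u\|_2^{1-2/d}\|u\|_{\rH^1}^{2/d}$. This gives
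\[
Y^2\le C\int_J\Bigl(\|E\|_2^{1/2}\|\langle|U|^2\rangle\|_2^{1/2}\|u\|_{\rH^1}+\|k\|_2\|[U]\|_d\|u\|_2^{1-2/d}\|u\|_{\rH^1}^{2/d}\Bigr).
\]
Lemma~\ref{lem:energy} bounds $\int_0^T(\|E\|_2^2+\|k\|_2^4)$. Hence, by H\"older's inequality in time,
\[
Y^2\le C\bigl(|J|^{\sigma(2)}+|J|^{\sigma(d)+3/4-3/(2d)}\bigr)Y=2C|J|^{\sigma(2)}Y .
\]
So \eqref{eq:scale} holds for $m=2$, and Lemma~\ref{lem:nash}(i) extends it to $m<3q$. The trace inequality $\|[u]\|_d\le C\|u\|_2^{2/d-1/2}\|u\|_{\rH^1}^{3/2-2/d}$ gives $\int_J\|[u]\|_d^2\le C|J|^{2/d-1/2}Y^2$. This proves \eqref{eq:trace}.

\step3{Conclusion} The function $v-\phi_{(0,T)}$ solves $(\mathrm L_\infty)$ without force and starts at $v_0$. Lemma~\ref{lem:Lm} and \eqref{eq:scale} therefore bound $\|v\|_m$.

For a general $J$, the function $\psi=v-\phi_J$ is unforced on $J$ and equals $v$ at the left endpoint. Lemma~\ref{lem:Lm} and \eqref{eq:T}, with both exponents equal to $s$, give $\int_J\|[\psi]\|_s^{2s}\le C$. Hence $\int_J\|[\psi]\|_s^2\le C|J|^{1-1/s}$. Split $|V|V$ so that $|g_d|\le4|[\phi_J]|^2$ and $|g_s|\le4|[\psi]|^2$. Since $1/q<3/s$, we obtain \eqref{eq:drag}.
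\end{proof}

\section{Global well-posedness}\label{sec:global}

Since $s>3$ and $s>2q$, we can fix $b$ with
\[
b>r,\qquad s/2\le b<2s/3 .
\]
Then $b<2q$ and $\alpha:=\frac1b-\frac3{2s}>0$. The equation for $w$ is driven by the column energy $E$, so we estimate $E$ first.

\begin{lem}\label{lem:E}
We have $\sup_t\|E\|_b\le C$.
\end{lem}

\begin{proof}
Let $\Theta(\xi)=(1+|\xi|^2)^{1/2}-1$, so that $|\xi|-1\le\Theta\le|\xi|$, $|\Theta'|\le1$ and $0\le\Theta''\le I$. Put $\chi=\langle\Theta(v)\rangle$ and $B=1/(2\alpha)$. Then $\frac2b=\frac1B+\frac3s$ and $b\le B<\infty$. By the Cauchy--Schwarz inequality, $E^2\le C(1+\chi)\langle|v|^3\rangle$. As $r\le3b/2\le s$, Proposition~\ref{prop:serrin} gives
\begin{equation}\label{eq:Echi}
\|E\|_b^2\le C(1+\|\chi\|_B).
\end{equation}

Let $\varpi=\DH^{-1}\dH\dH\overline{v\otimes v}$, so that $\|\varpi\|_b\le C\|E\|_b$. Multiply \eqref{eq:P} by $\Theta'(v)$ and integrate over the two columns only. The terms containing $w$ disappear, and the drag in \eqref{eq:green} is nonnegative by convexity. The pressure gives $\dH\langle\varpi\Theta'(v)\rangle-\langle\varpi\dH\Theta'(v)\rangle$. The last term is at most $C\langle\varpi^2\rangle$ plus the dissipation $\sum_i\langle\Theta''(v)\partial_iv\cdot\partial_iv\rangle$. Thus
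\[
\partial_t\chi-\DH\chi\le\dH\langle\varpi\Theta'(v)-v\,\Theta(v)\rangle+C\langle\varpi^2+|f|+|Q(|V|V)|\rangle\qquad\text{on }G .
\]
We apply Duhamel's formula, the positivity of the heat kernel and its $\rL^m$--$\rL^B$ bounds. By \eqref{eq:mixed}, $\sup_t\|\chi\|_B$ is finite and $\|\chi(0)\|_B\le C$. On the interval $J_j$ of \eqref{eq:dyadic}, the force contributes at most $C\ell_j^{1/B}$ by \eqref{eq:morrey}. The drag contributes at most $C\ell_j^{1+1/B-3/s}$ by \eqref{eq:drag}. Both are summable, so
\[
\|\chi(t)\|_B\le C+C\int_0^t\Bigl((t-\tau)^{-\frac12-\frac1b+\frac1B}\|E\|_b+(t-\tau)^{-\frac3s}\|E\|_b^2\Bigr)\dd\tau .
\]
Both kernels are integrable, as $b>2$ and $s>3$. Now \eqref{eq:Echi} and (F3) give the claim.
\end{proof}

Let $v_*$ be as in the proof of Proposition~\ref{prop:stab}, so that $\|v_*\|_\E\le C$. Put $\hat v=v-v_*$, $\hat w=w(\hat v)$ and $M=2+\|v\|_\E$.

\begin{lem}[Vertical velocity]\label{lem:w}
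We have $\|\hat w(t)\|_{b,\infty}\le C\log M$ for almost every $t$.
\end{lem}

\begin{proof}
In each layer, let $\psi=\int_0^y\varrho(\hat v-\overline{\hat v})$ and $S=\int_0^y\varrho(v\otimes v-\overline{v\otimes v})$. Then $\varrho\hat w=-\dH\psi$. Write the transport term as $\dH(v\otimes v)+\varrho^{-1}\partial_y(\varrho\,w(v)v)$. From the equation for $\hat v$ subtract its mean, which removes the pressure. Then multiply by $\varrho$ and integrate over $(0,y)$. With $\tilde A=\DH+\varrho\,\partial_y\varrho^{-1}\partial_y$, the result is
\[
\partial_t\psi-\tilde A\psi=-\varrho\hat wv-\varrho\,w(v_*)v-\kappa\Bigl(\int_y^1\varrho\Bigr)|V|V-\dH S ,
\]
and $\psi$ vanishes for $t=0$ and for $y\in\{0,1\}$. The vertical part of $\tilde A$ has constant coefficients. So the Dirichlet semigroup is the product of the horizontal heat semigroup and a vertical one with Gaussian bound, and
\[
\|\nH^i\mathrm e^{\tau\tilde A}F\|_{b,\infty}\le C\tau^{-\frac i2-\frac1m+\frac1b-\frac1{2n}}\|F\|_{m,n},\qquad1\le m\le b,\ 1\le n\le\infty .
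\]
We apply $\dH$ to Duhamel's formula and estimate the four terms, using $\|v\|_s\le C$.

For the first term, take $\frac1m=\frac1b+\frac1s$ and $n=s$. It contributes at most $C\int_0^t(t-\tau)^{-\frac12-\frac3{2s}}\|\hat w\|_{b,\infty}\dd\tau$.

The other terms are estimated on each $J_j$. By \eqref{eq:morrey},
\[
\int_{J_j}\|v_*\|_{\rH^{2,q}}^{1/2}\le C\ell_j^{\frac12+\frac1{2q}},\qquad\int_{J_j}\|v\|_{\rH^{2,q}}^{1/2}\le CM^{1/2}\ell_j^{\frac12+\frac1{2q}}.
\]
For the second term, take $\frac1m=\frac1{2q}+\frac1s$ and $n=s$, and use $\|w(v_*)\|_{2q,\infty}\le C\|v_*\|_{\rH^{2,q}}^{1/2}$ from \eqref{eq:N}. The contribution is at most $C\ell_j^\alpha$.

By \eqref{eq:drag}, the third term contributes at most $C\ell_j^{1/2+1/b-3/s}\le C\ell_j^\alpha$.

For the fourth term we have two bounds. Lemma~\ref{lem:E} gives $\|S\|_{b,\infty}\le C$, so the choice $i=2$, $m=b$ yields a contribution of at most $C$. On the other hand, for $\frac1m=\frac1{2q}+\frac3{2s}$, \eqref{eq:GN1} gives
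\[
\|\nH S\|_{m,\infty}\le C\|v\|_s\|\nabla v\|_{m_1}\le C\|v\|_{\rH^{2,q}}^{1/2}.
\]
So the choice $i=1$ yields at most $CM^{1/2}\ell_j^\alpha$.

Since $\sum_j\min\{1,M^{1/2}\ell_j^\alpha\}\le C\log M$, we arrive at
\[
\|\hat w(t)\|_{b,\infty}\le C\log M+C\int_0^t(t-\tau)^{-\frac12-\frac3{2s}}\|\hat w(\tau)\|_{b,\infty}\dd\tau .
\]
By \eqref{eq:mixed}, $\|\hat w\|_{b,\infty}\le C\|\hat v\|_{\rH^{2,q}}$ is integrable in time. As $s>3$, (F3) applies.
\end{proof}

\begin{prop}[$\E$-estimate]\label{prop:E}
We have $\|v\|_\E\le C$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:lin} to \eqref{eq:P}. Below, $\theta<1$ may increase from line to line. Proposition~\ref{prop:serrin} bounds $v$ in $\rL^{2q}\cap\rL^s$. So \eqref{eq:GN0} and Lemma~\ref{lem:prod} show that the horizontal transport, the pressure and the boundary term contribute at most $CM^\theta$.

Next, $\|\hat w\,\partial_yv\|_q\le\|\hat w\|_{b,\infty}\|\partial_yv\|_{m,q}$ with $\frac1m=\frac1q-\frac1b$. Since $2<b<2q$, we have $m>m_1$, and there is a finite $m_2>m$ with $\frac1{m_2}>\frac1q-\frac12$. By \eqref{eq:GN1} and \eqref{eq:mixed},
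\[
\|\partial_yv\|_{m_1,q}\le C\|v\|_{\rH^{2,q}}^{1/2},\qquad\|\partial_yv\|_{m_2,q}\le C\|v\|_{\rH^{2,q}}.
\]
H\"older's inequality gives $\|\partial_yv\|_{m,q}\le C\|v\|_{\rH^{2,q}}^{\theta_1}$ for some $\theta_1<1$. By Lemma~\ref{lem:w}, this term contributes at most $CM^\theta\log M$.

Finally, \eqref{eq:bil} and \eqref{eq:N} give $\|w(v_*)\partial_yv\|_q\le\eps\cM v+C_\eps\cM v_*\|v\|_{\E_\tau}$ at time $\tau$. Altogether,
\[
\|v\|_{\E_t}\le CM^\theta\log M+\tfrac14\|v\|_{\E_t}+\bigl\|C\cM v_*(\tau)\|v\|_{\E_\tau}\bigr\|_{\Lpm(0,t)}.
\]
Since $\|\cM v_*\|_{\Lpm}\le C$, \eqref{eq:gronwall} yields $M\le CM^\theta\log M$. Hence $M\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Uniqueness follows from Proposition~\ref{prop:stab}(ii).

Let first $(v_0,f)$ be regular. Let $\Sigma$ be the set of $a\in[0,1]$ for which \eqref{eq:P} with data $(av_0,af)$ has a regular solution. Then $0\in\Sigma$, and $\Sigma$ is open by Proposition~\ref{prop:stab}(iii). Proposition~\ref{prop:E}, applied to each of the pairs $(p,q)$, $(2,2)$ and $(4,4)$, bounds these solutions uniformly in $a$. By Proposition~\ref{prop:stab}(ii), they depend Lipschitz continuously on $a$. Since $\cR$ is continuous, $\Sigma$ is closed. Thus $1\in\Sigma$.

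Regular data are dense: approximate by smooth functions with bounded support and apply the projection $\phi\mapsto\phi-Q\overline\phi$, which is bounded on all spaces involved. For a sequence of regular data converging to $(v_0,f)$, the solutions are bounded in $\E$ by Proposition~\ref{prop:E}. By Proposition~\ref{prop:stab}(ii), they form a Cauchy sequence. The limit solves \eqref{eq:P}, lies in $\rC([0,T];\Xg)$ and obeys the same bound. This bound and Proposition~\ref{prop:stab}(ii) give the last assertion of the theorem. The vertical velocities, $\Phi$ and $\pi$ are recovered as in Section~\ref{sec:prelim}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bin26} T.~Binz, \emph{Long-term behaviour of the CAO-system: optimal polynomial $H^1$-convergence to degenerate equilibria}, arXiv:2609.08664.

\bibitem{BBHZ25} T.~Binz, F.~Brandt, M.~Hieber, T.~Z\"ochling, \emph{Global strong well-posedness of the CAO-problem introduced by Lions, Temam and Wang}, arXiv:2505.11952.

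\bibitem{BG80} H.~Brezis, T.~Gallouet, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. 4 (1980), 677--681.

\bibitem{Cal90} C.~P.~Calder\'on, \emph{Existence of weak solutions for the Navier--Stokes equations with initial data in $L^p$}, Trans. Amer. Math. Soc. 318 (1990), 179--200.

\bibitem{CLT16} C.~Cao, J.~Li, E.~S.~Titi, \emph{Global well-posedness of the three-dimensional primitive equations with only horizontal viscosity and diffusion}, Comm. Pure Appl. Math. 69 (2016), 1492--1531.

\bibitem{CT07} C.~Cao, E.~S.~Titi, \emph{Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics}, Ann. of Math. 166 (2007), 245--267.

\bibitem{GGHHK20} Y.~Giga, M.~Gries, M.~Hieber, A.~Hussein, T.~Kashiwabara, \emph{Analyticity of solutions to the primitive equations}, Math. Nachr. 293 (2020), 284--304.

\bibitem{GGHHK21} Y.~Giga, M.~Gries, M.~Hieber, A.~Hussein, T.~Kashiwabara, \emph{The primitive equations in the scaling invariant space $L^\infty(L^1)$}, J. Evol. Equ. 21 (2021), 4145--4169.

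\bibitem{Hen81} D.~Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{HK16} M.~Hieber, T.~Kashiwabara, \emph{Global strong well-posedness of the three dimensional primitive equations in $L^p$-spaces}, Arch. Ration. Mech. Anal. 221 (2016), 1077--1115.

\bibitem{Kob07} G.~M.~Kobelkov, \emph{Existence of a solution ``in the large'' for ocean dynamics equations}, J. Math. Fluid Mech. 9 (2007), 588--610.

\bibitem{KZ07} I.~Kukavica, M.~Ziane, \emph{On the regularity of the primitive equations of the ocean}, Nonlinearity 20 (2007), 2739--2753.

\bibitem{LLTW26} J.~Li, L.~Liu, E.~S.~Titi, D.~Wang, \emph{The sharp integrability threshold for the three-dimensional viscous primitive equations. Part I: Non-uniqueness of Leray--Hopf weak solutions}, arXiv:2612.48869.

\bibitem{LT17} J.~Li, E.~S.~Titi, \emph{Existence and uniqueness of weak solutions to viscous primitive equations for a certain class of discontinuous initial data}, SIAM J. Math. Anal. 49 (2017), 1--28.

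\bibitem{LTW93} J.-L.~Lions, R.~Temam, S.~Wang, \emph{Models for the coupled atmosphere and ocean (CAO I, II)}, Comput. Mech. Adv. 1 (1993).

\bibitem{LTW95} J.-L.~Lions, R.~Temam, S.~Wang, \emph{Mathematical theory for the coupled atmosphere-ocean models (CAO III)}, J. Math. Pures Appl. 74 (1995), 105--163.

\bibitem{Nas58} J.~Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958), 931--954.

\bibitem{NU26} \emph{Nonuniqueness of Leray--Hopf weak solutions to the three-dimensional viscous primitive equations}, preprint, arXiv:2612.43105.

\bibitem{PS04} J.~Pr\"uss, G.~Simonett, \emph{Maximal regularity for evolution equations in weighted $L_p$-spaces}, Arch. Math. 82 (2004), 415--431.

\bibitem{PS16} J.~Pr\"uss, G.~Simonett, \emph{Moving Interfaces and Quasilinear Parabolic Evolution Equations}, Birkh\"auser, 2016.

\bibitem{SS08} Y.~Shibata, S.~Shimizu, \emph{On the $L_p$-$L_q$ maximal regularity of the Neumann problem for the Stokes equations in a bounded domain}, J. Reine Angew. Math. 615 (2008), 157--209.

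\bibitem{Ste93} E.~M.~Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{Tri78} H.~Triebel, \emph{Interpolation Theory, Function Spaces, Differential Operators}, North-Holland, 1978.

\bibitem{Zoe26} T.~Z\"ochling, \emph{The compressible-incompressible CAO problem introduced by Lions, Temam and Wang}, arXiv:2611.25772.

\end{thebibliography}

\end{document}
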